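\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\Op}{Op}
\newcommand{\wt}{\widetilde}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\numberwithin{equation}{section}

\title[Residue of sectorial projections]{Noncommutative residue of sectorial projections for pseudodifferential boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the noncommutative residue vanishes on every sectorial projection of a parameter-elliptic pseudodifferential boundary value problem, whether or not the projection belongs to Boutet de Monvel's calculus or to its norm closure.

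This answers a question of Gaarde and Grubb in the generality in which it was asked. It follows that the zeta value at zero is independent of the spectral cut, and that the eta function of a self-adjoint realization is regular at zero. An example shows that both conclusions can fail if the boundary condition is not normal, even when the principal symbols are parameter-elliptic.
\end{abstract}

\maketitle

\section{Introduction}

The calculus of Boutet de Monvel \cite{BdM71} contains the differential boundary value problems together with a large class of nonlocal ones. Its resolvent theory is due to Grubb \cite{G96}, and we work in her setting.

Throughout, $X$ is a compact manifold of dimension $n\ge2$, with boundary $\partial X$ and interior $X^\circ$, contained in a closed manifold $\wt X$ of the same dimension. We consider a system $\{P_++G,T\}$ of integer order $m>0$ in a hermitian bundle $E$ over $X$. Here $P$ is a classical pseudodifferential operator ($\psi$do) on $\wt X$ with the transmission property, $P_+=r^+Pe^+$ is its truncation to $X$, $G$ is a singular Green operator, and $T$ is a system of trace operators. The realization $B=(P+G)_T$ acts like $P_++G$ on
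\begin{equation}
D(B)=\{u\in H^m(X,E)\mid Tu=0\}.
\end{equation}
We call $\theta$ a \emph{spectral cut} if $\{P_++G-\lambda,T\}$ is parameter-elliptic on the ray $e^{i\theta}\R_+$, in the sense of \cite[Definition 3.3.1]{G96}, and $B$ has no nonzero eigenvalue on this ray. The trace operator is then \emph{normal}: in each boundary condition, the coefficient of the highest normal derivative is a surjective bundle morphism. For integers $N>n/m$ there is an expansion along the ray,
\begin{equation}\label{eq:trexp}
\Tr(B-\lambda)^{-N}=\sum_{0\le j<n}c_{j,\theta}|\lambda|^{\frac{n-j}m-N}+C_{0,\theta}(B)(-\lambda)^{-N}+O(|\lambda|^{-N-\eps}).
\end{equation}
The \emph{basic zeta value} $C_{0,\theta}(B)$ equals $\zeta_\theta(B,0)$ plus the algebraic multiplicity of the eigenvalue $0$.

Two spectral cuts $\theta<\varphi<\theta+2\pi$ determine the \emph{sectorial projection} $\Pi_{\theta,\varphi}(B)$, which separates the eigenvalues in $\Lambda=\{\theta<\arg\lambda<\varphi\}$ from the others. Gaarde and Grubb \cite{GG08} showed that it lies outside Boutet de Monvel's calculus in general. Building on \cite{G05}, they extended to it the noncommutative residue of Fedosov, Golse, Leichtnam, and Schrohe \cite{FGLS96}. This residue satisfies
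\begin{equation}\label{eq:zeta}
C_{0,\theta}(B)-C_{0,\varphi}(B)=\frac{2\pi i}{m}\res_X(\Pi_{\theta,\varphi}(B)),
\end{equation}
and they asked whether it is always zero.

On a closed manifold the answer is yes, by a theorem of Wodzicki \cite{Wod82}, \cite{Wod84}. The self-adjoint case of that theorem is the regularity of the eta function at zero, due to Atiyah, Patodi, and Singer \cite{APS76} and Gilkey \cite{Gi81}. Gilkey and Smith \cite{GSm83} extended this regularity to a class of differential boundary problems. For general differential problems the question is the subject of an announcement by Gimperlein and Schrohe \cite{GiS09}, and we claim no priority for that case. For pseudodifferential problems, the best result known to us is Gaarde's theorem \cite{Ga14} that the residue vanishes on projections in the calculus. It settles the question when $\Pi_{\theta,\varphi}(B)$ happens to lie there; see also \cite{Ga08}.

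\medskip

In this paper we remove that hypothesis. We show in Theorem \ref{thm:main} that
\begin{equation}
\res_X(\Pi_{\theta,\varphi}(B))=0
\end{equation}
for every realization $B=(P+G)_T$ and every pair of spectral cuts. Hence the eta function of a self-adjoint realization is regular at zero (Corollary \ref{cor:eta}). We also show that normality cannot be dropped: a tangential term of order $-1$ in a local boundary condition can give the eta function a pole at zero (Proposition \ref{prop:ex}).

We do not place the projection in an algebra. Instead we construct from $B$ a family $U_h$, $0<h\le1$, of invertible operators of the form $I+{}$trace class, with
\[
\log\det U_h=(\text{polynomial in }h^{-1})+2\pi i\,\res_X(\Pi_{\theta,\varphi}(B))\log h^{-1}+O(1).
\]
It belongs to a semiclassical algebra in which the logarithmic term depends only on the $K_1$-class of the principal symbol. The main analytic difficulty is that the resolvent symbols of a pseudodifferential problem are singular at tangential frequency zero. The algebra is designed to admit this singularity.

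The $K$-theoretic ingredients are known. The reduction to symbols supported in $X^\circ$, and thereby to closed manifolds, follows the plan of \cite{Ga14}, which rests on Melo, Schick, and Schrohe \cite{MSS06}; Gaarde's theorem itself is neither used nor reproved. The semiclassical symbol algebra and its $K$-theory go back to Aastrup, Nest, and Schrohe \cite{ANS06}, \cite{ANS09}. The passage from projections to $K_1$ is that of \cite{APS76}.

\section{Preliminaries and notation}

We write $\|\cdot\|_1$ for the trace norm, $\ang\xi=(1+|\xi|^2)^{1/2}$, and $\lesssim$ for an inequality up to a constant. The number $\eps>0$ may change from line to line. Fix a normal coordinate $x_n$ near $\partial X$. A \emph{chart} is a coordinate system on a possibly disconnected open subset of $\wt X$, in which $X$ is given by $x_n\ge0$, and which near $\partial X$ is the product of $x_n$ with coordinates $x'$ on $\partial X$. The letters $\chi,\chi'$ denote smooth functions with compact support in a chart. We embed $E$ in a trivial bundle and regard operators on $E$ as matrices of scalar operators, vanishing on the complement of $E$.

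Let $H=L_2(\R_+)$. For a symbol $s(x',\xi')$ with values in the operators on $H$ and compact support in $x'$, let $\OP'(s)$ be the associated $\psi$do on $L_2(\R^{n-1},H)$. The $S_{1,0}$-calculus, the Calder\'on--Vaillancourt theorem, and the formulas
\begin{equation}\label{eq:trnorm}
\begin{gathered}
\|\OP'(s)\|_1\lesssim\sum_{|\alpha|+|\beta|\le N_0}\iint\|\partial_{x'}^\beta\partial_{\xi'}^\alpha s\|_1\,dx'd\xi',\\
\Tr\OP'(s)=(2\pi)^{1-n}\iint\tr s\,dx'd\xi',
\end{gathered}
\end{equation}
where $N_0$ depends only on $n$, hold as for scalar symbols; see \cite[Section 18.1]{Ho85} and \cite[Chapters 7 and 9]{DS99}.

\medskip

Let $\Gamma$ be the positively oriented boundary of $\Lambda$. For $\lambda\in\Gamma\setminus0$ put $R_\lambda=(B-\lambda)^{-1}$, $\mu=|\lambda|^{1/m}$ and $\kappa=\ang{(\xi',\mu)}$. We use only the following facts about $B$. They are proved in \cite[Section 3.3]{G96}; see also \cite[(1.5), (2.4), (2.19), (2.33)]{GG08}. They involve a number $\nu\in(0,1)$, and one can always take $\nu=\frac12$.

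\smallskip\noindent(R1) $R_\lambda$ maps $L_2$ into $H^m$, its norm in $L_2$ is $O(|\lambda|^{-1})$ as $\lambda\to\infty$ on $\Gamma$, and \eqref{eq:trexp} holds on both rays for some $N>n/m$.

\smallskip\noindent(R2) $R_\lambda$ is a finite sum of operators given in charts by $\chi(\OP(q)_++\OP'(g))\chi'$, plus a remainder of trace norm $O(|\lambda|^{-1-\eps}+|\lambda|^{-L})$ for some $L>1$. (The last term allows for a pole at $\lambda=0$.)

\smallskip\noindent(R3) The symbol $q(x,\xi,\lambda)$ satisfies, for $J+|\alpha|\ge1$,
\begin{equation}\label{eq:q}
\Big|\partial_x^\beta\partial_\xi^\alpha\Big(q-\sum_{j<J}q_{-m-j}\Big)\Big|\lesssim\ang\xi^{\nu-J-|\alpha|}\ang{(\xi,\mu)}^{-m-\nu}.
\end{equation}
Here $q_{-m}=(p_m-\lambda)^{-1}$, with $p_m$ the principal symbol of $P$. Each $q_{-m-j}$ is homogeneous of degree $-m-j$ in $(\xi,\mu)$. It is the same rational function of $\lambda$ on both rays, with poles only at the eigenvalues of $p_m(x,\xi)$.

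\smallskip\noindent(R4) The symbol $g(x',\xi',\lambda)$ is an integral operator on $H$, whose kernel $\tilde g(x',x_n,y_n,\xi',\lambda)$ satisfies
\begin{equation}\label{eq:g}
\Big\|\partial_{x'}^\beta\partial_{\xi'}^\alpha x_n^k\partial_{x_n}^{k'}y_n^l\Big(\tilde g-\sum_{j<J}\tilde g_{-m-j}\Big)\Big\|_{L_2(\R_+\times\R_+)}\lesssim w_M\,\kappa^{-m+(k'-k)_+},
\end{equation}
where $M=(k-k')_++l+|\alpha|+J$ and
\[
w_0=1,\qquad w_M=(\ang{\xi'}/\kappa)^\nu\ang{\xi'}^{-M}\quad(M\ge1).
\]
Moreover $\tilde g_{-m-j}(x',\frac{x_n}r,\frac{y_n}r,r\xi',r^m\lambda)=r^{1-m-j}\tilde g_{-m-j}(x',x_n,y_n,\xi',\lambda)$ for $r>0$.

\smallskip
We take the homogeneous terms to be strictly homogeneous, so they are defined for $\xi\ne0$, resp.\ $\xi'\ne0$. Accordingly, the estimates with $J\ge1$ are only asserted for $|\xi|\ge1$, resp.\ $|\xi'|\ge1$.

A classical elliptic $\psi$do on $\wt X$ with two spectral cuts satisfies the same conditions with $g=0$. For such an operator Wodzicki's theorem states that $C_{0,\theta}=C_{0,\varphi}$.

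\medskip

Our reference for $K$-theory is \cite{Bla98}. Let $\mathfrak T_0$ be the $C^*$-algebra of operators $c(D_t)_++K$ on $H$, with $c\in C_0(\R)$ and $K$ compact. It is isomorphic to the algebra of Toeplitz operators whose symbol vanishes at a given point of the circle. By a theorem of Cuntz \cite{Cu84},
\begin{equation}\label{eq:cuntz}
K_*(C_0(Y,\mathfrak T_0))=0\quad\text{for every locally compact space }Y.
\end{equation}
For $a\in C_0(T^*X)$ put $a^\partial(x',\eta')=a(x',0,\eta',D_t)_+$. Our principal symbols will lie in the $C^*$-algebra
\[
\mathfrak C=\{(a,b)\in C_0(T^*X)\oplus C_0(T^*\partial X,\mathfrak T_0)\mid b-a^\partial\text{ has compact values}\}.
\]

\section{Semiclassical Green operators}

We consider families of operators indexed by $h\in(0,1]$. A family is \emph{negligible} if its trace norm is $O(h^\eps)$ for some $\eps>0$. Let $\mathcal P$ be the space of functions of the form
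\[
(\text{polynomial in }h^{-1})+O(1),\qquad h\to0.
\]
Fix $0<\delta<\nu$. By \eqref{eq:trnorm}, a symbol that is $O(h^\delta)$ in $S^{-n}_{1,0}$ with respect to $\|\cdot\|_1$, and has fixed compact support in $x'$, defines a negligible family.

An \emph{interior family} $Q_h$ on $\wt X$ is a finite sum of operators $\chi\OP(a(x,h\xi,h))\chi'$, where $a$ is a smooth function of $h\in[0,1]$ with values in $\mathcal S(\R^{2n})$, compactly supported in $x$. We recall from \cite{DS99}, \cite{Zw12} that, modulo negligible families, interior families are pseudolocal, invariant under changes of coordinates, and closed under composition. The principal symbol is multiplicative and can be any Schwartz function on $T^*\wt X$. The trace norm is $O(h^{-n})$. On the diagonal, the kernel is $h^{-n}$ times a smooth function of $(x,h)$, so $\Tr Q_{h,+}\in\mathcal P$.

For the boundary terms, write $\tau=(\eta',h)\in(\R^{n-1}\times[0,1])\setminus0$ and
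\[
\omega_0=1,\qquad\omega_M(\tau)=\min(1,|\tau|)^\delta\,|\tau|^{-M}\quad(M\ge1).
\]
Then $\omega_M\omega_{M'}\le\omega_{M+M'}$, and
\begin{equation}\label{eq:key}
h^M\omega_M(h\xi',h)\le h^\delta\ang{\xi'}^{\delta-M}\qquad(M\ge1).
\end{equation}
Let $t$ denote multiplication by the variable in $H$. For $d<0$, let $\Sigma^d$ consist of the smooth functions $g(x',\tau)$, with values in the trace class operators on $H$ and compact support in $x'$, such that for all indices
\begin{equation}\label{eq:Sigma}
\|t^k(\partial_{x'}^\beta\partial_\tau^\alpha g)\,t^l\|_1\lesssim\omega_{k+l+|\alpha|}(\tau)\ang\tau^d.
\end{equation}
By the Leibniz rule, $\Sigma^d\Sigma^{d'}\subset\Sigma^{d+d'}$, and $\tau^\gamma\partial_\tau^\alpha$ preserves $\Sigma^d$ when $|\gamma|=|\alpha|$. In particular $\Sigma^d$ is invariant under the coordinate changes of $T^*\partial X$. Since $\omega_1\le|\tau|^{\delta-1}$, each $g\in\Sigma^d$ extends continuously to $\tau=0$, and
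\begin{equation}\label{eq:holder}
\|\partial_{x'}^\beta(g(x',\eta',h)-g(x',\eta',0))\|_1\lesssim h^\delta.
\end{equation}
With the unitary dilation $(\Theta_hu)(x_n)=h^{-1/2}u(x_n/h)$ we set
\[
\Op_h(g)=\Theta_h\OP'(g(x',h\xi',h))\Theta_h^{-1}.
\]

Let $\mathscr S^d$ be the space of families on $L_2(X)$ of the form
\begin{equation}\label{eq:family}
A_h=Q_{h,+}+\sum_i\chi_i\Op_h(g_i)\chi_i'+N_h,
\end{equation}
where $Q_h$ is an interior family, the sum is finite, $g_i\in\Sigma^d$, and $N_h$ is negligible. The \emph{principal symbol} $\sigma(A)=(a,b)\in\mathfrak C$ consists of the principal symbol $a$ of $Q_h$ over $X$ and the function on $T^*\partial X$
\[
b=a^\partial+\sum_i\chi_i(x',0)\chi_i'(x',0)\,g_i(x',\eta',0).
\]

\begin{lemma}\label{lem:calc}
Let $A\in\mathscr S^d$ and $A'\in\mathscr S^{d'}$.
\begin{enumerate}
\item[(i)] $\sigma(A)$ depends only on $A$. Moreover $AA'\in\mathscr S^{d+d'}$ and $\sigma(AA')=\sigma(A)\sigma(A')$.
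\item[(ii)] $\|A_h\|=O(1)$. If $\sigma(A)=0$, then $\|A_h\|=O(h^\eps)$.
\item[(iii)] If $d\le-n$, then $\|A_h\|_1=O(h^{-n})$ and $\Tr A_h=\sum_{j=1}^nc_jh^{-j}+O(1)$.
\end{enumerate}
All bounds, including bounds on the $c_j$, are uniform when the data in \eqref{eq:family} satisfy their estimates uniformly in a further parameter.
\end{lemma}

\begin{proof}
We begin in a single chart. Call $c(x',\tau)$ a \emph{multiplier} if it equals $\chi(x',ht)$ or $a(x',ht,\eta',D_t,h)_+$, so that $\Op_h(c)$ equals $\chi$ or $\OP(a(x,h\xi,h))_+$. Multiplication by $c$ from either side preserves $\Sigma^d$. For the first type, this holds because $\partial_h$ produces a factor $t$, which has the same cost in \eqref{eq:Sigma}. The second type has the kernel $\check a(x',ht,\eta',t-t',h)$, where $\check a$ is the inverse Fourier transform of $a$ in $\eta_n$. Schur's test gives
\[
\|\ang t^{k-j}(\partial_h^j\partial_{x'}^\beta\partial_{\eta'}^\alpha c)\ang t^{-k}\|=O(\ang{\eta'}^{-\infty}),\qquad k\in\Z.
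\]
The claim follows from the Leibniz rule, as $\omega_M(\tau)$ increases with $M$ for $|\tau|\le1$.

If $g\in\Sigma^d$, then \eqref{eq:key} and an integration in $\xi'$ give
\begin{equation}\label{eq:split}
g(x',h\xi',h)=g(x',0,h)+h^\delta s_h(x',\xi'),
\end{equation}
with $s_h$ bounded in $S^\delta_{1,0}$ with respect to the trace norm. The same holds for a multiplier, with the operator norm. The first term in \eqref{eq:split} is bounded with all its derivatives and defines a multiplication operator. It therefore gives no remainder as a left factor in the composition formula, or under a change of coordinates.

Now let each of $g_1,g_2$ be a multiplier or an element of some $\Sigma^d$, not both being multipliers. By \eqref{eq:split},
\begin{equation}\label{eq:comp}
\Op_h(g_1)\Op_h(g_2)=\Op_h\Big(\sum_{|\alpha|<n+2}\frac{h^{|\alpha|}}{\alpha!}\partial_{\eta'}^\alpha g_1\,D_{x'}^\alpha g_2\Big)
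\end{equation}
up to a remainder whose symbol is $O(h^\delta)$ in $S^{2\delta-n-2}_{1,0}$, and which is thus negligible. The sum lies in the class $\Sigma$ of the expected order, and equals $g_1g_2$ at $h=0$.

Likewise, after a change of the coordinates $x'$, the symbol of $\chi\Op_h(g)\chi'$ is a finite sum plus a negligible remainder. The terms arise from the operators $\xi'^\gamma\partial_{\xi'}^\alpha=h^{|\alpha|-|\gamma|}\eta'^\gamma\partial_{\eta'}^\alpha$ with $|\gamma|\le|\alpha|/2$, see \cite[Theorem 18.1.17]{Ho85}. They lie in $\Sigma^d$, and vanish at $h=0$ unless $\alpha=0$.

By \eqref{eq:key}, the families $x_n^{n+1}\Op_h(g)$ and $\Op_h(g)x_n^{n+1}$ are negligible. By \eqref{eq:comp}, so is $\Op_h(g)$ placed between cutoffs in $x'$ with disjoint supports. Hence the boundary terms in \eqref{eq:family} can be cut down to any neighborhood of $\partial X$, localized by a partition of unity, and moved from chart to chart.

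(ii) The Calder\'on--Vaillancourt theorem and \eqref{eq:key} give $\|A_h\|=O(1)$. Suppose $\sigma(A)=0$. Then $r^+Q_h=O(h)$, and after localization we may assume that each $g_i$ vanishes at $h=0$. By \eqref{eq:key} and \eqref{eq:holder}, $g_i(x',h\xi',h)$ and all its derivatives in $(x',\xi')$ are then $O(h^\delta)$. Hence so is $\|\Op_h(g_i)\|$.

(i) Products involving a boundary term are covered by \eqref{eq:comp}. It remains to consider $(Q_hQ'_h)_+-Q_{h,+}Q'_{h,+}=r^+Q_he^-r^-Q_h'e^+$, where $e^-$ and $r^-$ refer to $\wt X\setminus X$. After localization and a reflection of the intermediate normal variable, this is $\Op_h(g^+)\Op_h(g^-)$, where $g^+$ and $g^-$ have the kernels
\[
\check a(x',ht,\eta',t+t',h)\quad\text{and}\quad\check a'(x',-ht,\eta',-t-t',h).
\]
These are smooth in $h\in[0,1]$ and Schwartz in $(\eta',t,t')$ for $t,t'\ge0$, so $g^\pm$ lie in every $\Sigma^d$. At $h=0$,
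\begin{equation}\label{eq:leftover}
g^+g^-=(aa')^\partial-a^\partial a'^\partial.
\end{equation}
This proves the product rule.

To see that $A$ determines $\sigma(A)=(a,b)$, note first that a cutoff supported in $X^\circ$ makes the boundary terms negligible. So $A$ determines $a$. Next, let $\eta_0'\ne0$, $v\in C_c^\infty(\R^{n-1})$, and for $w\in H$ put
\[
u_h(w)=h^{\frac{1-n}4}e^{ix'\cdot\eta_0'/h}\,v\big(h^{-\frac12}(x'-x_0')\big)\,\Theta_hw.
\]
Conjugation by this modulation and scaling replaces the arguments $(x',\eta')$ of a symbol by $(x_0'+h^{1/2}x',\eta_0'+h^{1/2}\xi')$. Hence $A_hu_h(w)-u_h(b(x_0',\eta_0')w)\to0$ in $L_2$ as $h\to0$, and $A$ determines $b$.

(iii) By \eqref{eq:comp} it suffices to treat $\Op_h(g)$ with $g\in\Sigma^{-n}$. By \eqref{eq:trnorm}, its trace norm is $O(h^{1-n})$ and its trace is $(2\pi h)^{1-n}I(h)$, where $I(h)=\iint\tr g(x',\eta',h)\,dx'd\eta'$. We have
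\[
\|\partial_h^jg\|_1\lesssim(1+|\eta'|^{\delta-j})\ang{\eta'}^{-n}.
\]
Since $\delta>0$, this is integrable over $\R^{n-1}$ for $j\le n-1$. Thus $I\in C^{n-1}[0,1]$, and Taylor's formula gives the expansion.

Each estimate above involves only finitely many seminorms of the data, which gives the uniformity.
\end{proof}

Let $\mathscr S$ be the algebra of those families in $\mathscr S^{-n}$ that are continuous in $h\in(0,1]$ in trace norm. By \eqref{eq:trnorm} and the strong continuity of $\Theta_h$, it contains all families \eqref{eq:family} with $d=-n$ and $N_h=0$. Moreover $\sigma(\mathscr S)$ is dense in $\mathfrak C$, since we can take for $a$ any element of $C_c^\infty(T^*X)$, and for the kernel of $b-a^\partial$ any element of $C_c^\infty(T^*\partial X\times\R_+\times\R_+)$.

\section{Functions of the realization}

Let $\mathcal O$ be the algebra of functions $f$ that are holomorphic in an open sector containing $\overline\Lambda\setminus0$ and are $O(e^{-c(\log|z|)^2})$ there, for some $c>0$. Put
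\begin{equation}\label{eq:funct}
f(h^mB)=\frac i{2\pi}\int_\Gamma f(h^m\lambda)R_\lambda\,d\lambda.
\end{equation}
By (R1), the rays of $\Gamma$ can be rotated slightly, and the usual argument with the resolvent identity shows that \eqref{eq:funct} is multiplicative in $f$. We may replace $\Gamma$ by the boundary $\Gamma'$ of $\Lambda\cap\{|\lambda|>r_0\}$, where $r_0>0$ is smaller than the modulus of every nonzero eigenvalue. Integrating by parts $N-1$ times gives
\begin{equation}\label{eq:parts}
f(h^mB)=(N-1)!\,(-h^{-m})^{N-1}\frac i{2\pi}\int_{\Gamma'}f^{(1-N)}(h^m\lambda)R_\lambda^N\,d\lambda,
\end{equation}
where $f^{(1-N)}$ is the $(N-1)$-fold primitive of $f$ that vanishes at infinity. By (R1) and the resolvent identity, $\|R_\lambda^N\|_1$ is bounded on $\Gamma'$. So $f(h^mB)$ is a smooth function of $h>0$ in trace norm.

\begin{lemma}\label{lem:funct}
For $f\in\mathcal O$, the family $f(h^mB)$ is a matrix over $\mathscr S$. The first component of its principal symbol is $\frac i{2\pi}\int_\Gamma f(z)(p_m-z)^{-1}dz$.
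\end{lemma}

\begin{proof}
Any $f\in\mathcal O$ is a product of $n$ elements of $\mathcal O$, of which $n-1$ equal $e^{-\eps(\log z)^2}$. By Lemma \ref{lem:calc}(i) it therefore suffices to show that $f(h^mB)$ is a matrix over $\mathscr S^{-m}$ with the stated symbol. We insert (R2) in \eqref{eq:funct}. Note that
\begin{equation}\label{eq:moment}
\int_\Gamma|f(h^m\lambda)|\,|\lambda|^{-1-r}\,|d\lambda|=C_r\,h^{mr}\qquad(r\in\R).
\end{equation}
In particular, the remainder in (R2) contributes a negligible family. Let $J_0=n+2$.

\smallskip
\emph{The interior part.} The term $q_{-m-j}$ contributes the symbol $h^ja_j(x,h\xi)$, where
\[
a_j(x,\eta)=\frac i{2\pi}\int_\Gamma f(z)\,q_{-m-j}(x,\eta,z)\,dz.
\]
By (R3), $\Gamma$ can here be replaced by the boundary of $\Lambda\cap\{c|\eta|^m<|z|<C|\eta|^m\}$. Hence $a_j$ and its derivatives vanish to infinite order both as $\eta\to0$ and as $\eta\to\infty$, so $a_j$ is a Schwartz function of $\eta$. Consider
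\[
r_h=\frac i{2\pi}\int_\Gamma f(h^m\lambda)\,q\,d\lambda-\sum_{j<J_0}h^ja_j(x,h\xi).
\]
For $|\xi|\ge1$, \eqref{eq:q} and \eqref{eq:moment} give $|\partial_x^\beta\partial_\xi^\alpha r_h|\lesssim h^\nu\ang\xi^{\nu-J_0-|\alpha|}$. For $|\xi|\le1$ and $\alpha\ne0$ the same bound follows from \eqref{eq:q} with $J=0$ and the flatness of the $a_j$. For $\alpha=0$ it then follows by integration from $|\xi|=1$. Thus $\chi\OP(r_h)_+\chi'$ is negligible, by the analogue of \eqref{eq:trnorm} on $\R^n$.

\smallskip
\emph{Trace norm estimates for $g$.} Let $M=k+l+|\alpha|+J$. We apply Lemma \ref{lem:app} with $a=1/\kappa$ and $b=1/\ang{\xi'}$. By \eqref{eq:g} and the inequalities $\ang{\xi'}w_{M+1}\le w_M\le\kappa w_{M+1}$, which hold for all $M\ge0$, we get
\begin{equation}\label{eq:g1}
\Big\|x_n^k\,\partial_{x'}^\beta\partial_{\xi'}^\alpha\Big(g-\sum_{j<J}g_{-m-j}\Big)x_n^l\Big\|_1\lesssim\Big(1+\log\frac\kappa{\ang{\xi'}}\Big)w_M\,\kappa^{-m}.
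\end{equation}
The logarithmic factor can be omitted if $\nu$ is replaced by $\delta$ in $w_M$. This is clear if $M\ge1$, and also if $M=0$ and $|\xi'|\ge\mu$. If $M=0$ and $|\xi'|<\mu$, integrate the bound $\ang{\xi'}^{\delta-1}\kappa^{-m-\delta}$ for the $\xi'$-gradient radially out to $|\xi'|=\mu$.

\smallskip
\emph{The singular Green part.} Its contribution is $\chi\Op_h(\gamma)\chi'$, where for $h>0$
\[
\gamma(x',\eta',h)=\frac i{2\pi}\int_\Gamma f(h^m\lambda)\,\Theta_h^{-1}g(x',\eta'/h,\lambda)\Theta_h\,d\lambda.
\]
By homogeneity, $g_{-m-j}$ contributes $h^j\gamma_j(x',\eta')$ to $\gamma$, where
\[
\gamma_j(x',\eta')=\frac i{2\pi}\int_\Gamma f(z)\,g_{-m-j}(x',\eta',z)\,dz.
\]
With $z=h^m\lambda$ and $\xi'=\eta'/h$ we have $h\ang{\xi'}=|\tau|$ and $h\kappa=(|\tau|^2+|z|^{2/m})^{1/2}$. The latter is comparable to $\ang\tau$ up to powers of $|z|+|z|^{-1}$, which are absorbed by $f$. So the improved form of \eqref{eq:g1} gives
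\begin{equation}\label{eq:gamma}
\Big\|t^k\,\partial_{x'}^\beta\partial_{\eta'}^\alpha\Big(\gamma-\sum_{j<J}h^j\gamma_j\Big)t^l\Big\|_1\lesssim h^J\omega_{k+l+|\alpha|+J}(\tau)\ang\tau^{-m},
\end{equation}
for all $\eta'$ if $J=0$, and for $|\eta'|\ge h$ if $J\ge1$. Subtract the cases $J=j$ and $J=j+1$, divide by $h^j$, and let $h\to0$. This gives
\begin{equation}\label{eq:gammaj}
\|t^k(\partial_{x'}^\beta\partial_{\eta'}^\alpha\gamma_j)t^l\|_1\lesssim\omega_{k+l+|\alpha|+j}(\eta',0)\ang{\eta'}^{-m}.
\end{equation}

We now replace $\gamma$ by a symbol whose $h$-derivatives are under control. Choose a unit vector $e\in\R^{n-1}$ and $\rho\in C_c^\infty(\{|\xi'|<2\})$ with $\rho=1$ for $|\xi'|\le1$. Put
\[
\gamma^\flat=\gamma_0(x',he),\qquad\gamma^\sharp=\sum_{j<J_0}h^j\gamma_j(x',\eta'),\qquad\hat\gamma=\gamma^\flat+(1-\rho(\eta'/h))(\gamma^\sharp-\gamma^\flat).
\]
By \eqref{eq:gammaj}, the estimates \eqref{eq:Sigma} with $d=-m$ hold for $\gamma^\sharp$ where $|\eta'|\ge h$, and for $\gamma^\flat$ where $|\eta'|\le2h$. Furthermore, in trace norm and with all $x'$-derivatives,
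\begin{equation}\label{eq:low}
\gamma-\gamma^\flat=O(h^\delta)\qquad\text{for }|\eta'|\le2h.
\end{equation}
Indeed, this holds at $\eta'=he$ by \eqref{eq:gamma} with $J=1$, and the $\eta'$-gradient is $O(h^{\delta-1})$ by \eqref{eq:gamma} with $J=0$.

By \eqref{eq:gamma} and \eqref{eq:low}, $\gamma^\sharp-\gamma^\flat=O(h^\delta)$ for $h\le|\eta'|\le2h$. There the $\tau$-derivatives of order $i$ of $\rho(\eta'/h)$ are $O(h^{-i})$, and $|\tau|$ is comparable to $h$. It follows that $\hat\gamma\in\Sigma^{-m}$, after a cutoff in $x'$. Finally,
\[
\gamma-\hat\gamma=\rho\,(\gamma-\gamma^\flat)+(1-\rho)(\gamma-\gamma^\sharp).
\]
By \eqref{eq:key}, \eqref{eq:gamma} and \eqref{eq:low}, this is $O(h^\delta)$ in $S_{1,0}^{\delta-J_0}$ as a function of $(x',\xi')$. So $\chi\Op_h(\gamma-\hat\gamma)\chi'$ is negligible.
\end{proof}

We apply this to a smooth step function. Taking $\arg z\in[\theta,\varphi]$ on $\overline\Lambda\setminus0$, let
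\[
\Phi(z)=\pi^{-1/2}e^{-(\log z)^2},\qquad F(z)=\pi^{-1/2}\int_{\log z}^{+\infty}e^{-u^2}du.
\]
Then $zF'=-\Phi$. Also $F$ tends to $1$ at $0$ and to $0$ at $\infty$, with error $O(e^{-(\log|z|)^2})$. So $\Phi$ and $f_\pm=e^{\pm2\pi iF}-1$ belong to $\mathcal O$. Define
\begin{equation}\label{eq:U}
U_h(B)=I+f_+(h^mB).
\end{equation}
Its inverse is $I+f_-(h^mB)$. By Lemmas \ref{lem:calc} and \ref{lem:funct}, its principal symbol is invertible too.

\begin{lemma}\label{lem:log}
A continuous branch of the logarithm of the Fredholm determinant of $U_h(B)$ satisfies
\[
\log\det U_h(B)\equiv m\big(C_{0,\theta}(B)-C_{0,\varphi}(B)\big)\log h^{-1}\mod\mathcal P.
\]
\end{lemma}

\begin{proof}
Since $zf_+'=-2\pi i\,\Phi\,(1+f_+)$, we have
\begin{equation}\label{eq:dlog}
h\partial_h\log\det U_h(B)=-2\pi i\,m\Tr\Phi(h^mB).
\end{equation}
Let $Y(\lambda)$ be an $(N-1)$-fold primitive of $(N-1)!\Tr R_\lambda^N$ along $\Gamma'$. Taking the trace in \eqref{eq:parts} and reversing the integrations by parts, we obtain
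\[
\Tr\Phi(h^mB)=\frac i{2\pi}\int_{\Gamma'}\Phi(h^m\lambda)Y(\lambda)\,d\lambda.
\]
On the ray of angle $\theta$, \eqref{eq:trexp} shows that $Y(\lambda)$ equals $-C_{0,\theta}(B)\lambda^{-1}+O(|\lambda|^{-1-\eps})$ plus a finite linear combination of functions $|\lambda|^{r-1}$ and $|\lambda|^{r-1}\log|\lambda|$ with $r>0$. The same holds for $\varphi$. Bounded parts of the contour contribute $O(h^\infty)$, so these explicit terms may be integrated over the full rays. The integral of $\Phi(z)\,dz/z$ from $0$ to $\infty$ along either ray is $1$. Therefore
\begin{equation}\label{eq:trPhi}
\Tr\Phi(h^mB)=\sum_{r>0}(c_r+c_r'\log h)h^{-mr}+\frac{C_{0,\theta}(B)-C_{0,\varphi}(B)}{2\pi i}+O(h^\eps),
\end{equation}
with a finite sum. So far only (R1) has been used.

By Lemmas \ref{lem:calc}(iii) and \ref{lem:funct}, the left-hand side of \eqref{eq:trPhi} lies in $\mathcal P$. Hence the sum is a polynomial in $h^{-1}$ without constant term. Now integrate \eqref{eq:dlog}.
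\end{proof}

\section{K-theory and the residue}

Call $U\in I+\M_k(\mathscr S)$ \emph{elliptic} if $\sigma(U)$ is invertible. By Lemma \ref{lem:log}, it is enough to show that $\log\det U_h\in\mathcal P$ for every elliptic $U$. We start near the identity.

\begin{lemma}\label{lem:near}
Let $A\in\M_k(\mathscr S)$ with $\|\sigma(A)\|<1$. Then $I+A_h$ is invertible for small $h$, and $\log\det(I+A_h)\in\mathcal P$.
\end{lemma}

\begin{proof}
Write $\sigma(A)=(a,a^\partial+g|_{h=0})$, where $a$ is a Schwartz function on $T^*\wt X$, and $g$ is a function on $T^*\partial X\times[0,1]$ which is locally of class $\Sigma^{-n}$. After cutting off $a$ outside $X$ we have $\sup\|a\|<1$. After replacing $g(x',\eta',h)$ by $g(x',\eta',ch)$ with a small $c>0$, we also have $\sup\|a^\partial+g\|<1$, by \eqref{eq:holder}. For $s\in[0,1]$ put
\[
a_s=(1+sa)^{-1}-1,\qquad v=(1+sa^\partial+sg)^{-1},\qquad v'=1+a_s^\partial.
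\]
Everything below is uniform in $s$.

By \eqref{eq:leftover} and the multiplier property, $e_1=1-v^{-1}v'$ and $e_2=1-v'v^{-1}$ are locally of class $\Sigma^{-n}$. Differentiating the inverse gives $\|\partial_{x'}^\beta\partial_\tau^\alpha v\|\lesssim\omega_{|\alpha|}$ in operator norm. Now
\[
v-v'=v'e_1+e_2\,v\,e_1.
\]
In the last term, the weights $t^k$ and $t^l$ of \eqref{eq:Sigma} fall on $e_2$ and $e_1$. So $v-v'$ is locally of class $\Sigma^{-n}$. Quantizing $a_s$ and $v-v'$, we obtain $W\in I+\M_k(\mathscr S)$ with $\sigma(W)=(1+s\sigma(A))^{-1}$.

The family $Z=I-W(I+sA)$ has principal symbol zero, so $\|Z_h\|=O(h^\eps)$. For small $h$, the operator $I+sA_h$ is thus injective. It is invertible because $A_h$ is compact, and
\[
(I+sA)^{-1}A=\sum_{j<J}Z^jWA+Z^J(I-Z)^{-1}WA.
\]
The last term has trace norm $O(h^{J\eps-n})$, which is bounded for large $J$. By Lemma \ref{lem:calc},
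\[
\Tr\big((I+sA_h)^{-1}A_h\big)=\sum_{j=1}^nc_j(s)h^{-j}+O(1).
\]
The $c_j$ are bounded. They are measurable, being obtained from the left-hand side by successive limits $h\to0$. Integration over $s\in[0,1]$ gives a continuous branch of $\log\det(I+A_h)$, which therefore lies in $\mathcal P$.
\end{proof}

Let $u\in1+\M_k(\mathfrak C)$ be invertible. Since $\sigma(\mathscr S)$ is dense, there is an elliptic $W$ with $\|\sigma(W)u-1\|<1$. Lemma \ref{lem:near} applies to $WU$ for every $U$ whose symbol is close to $u$. Hence $\det W_h$ and $\det U_h$ are nonzero for small $h$, and $\log\det U_h\equiv-\log\det W_h$ modulo $\mathcal P$. The class of $\log\det U_h$ thus extends to a locally constant function on the group of all such $u$. This function is additive under products and unchanged by stabilization. It defines a homomorphism
\begin{equation}
\begin{gathered}
\ell_X:K_1(\mathfrak C)\to\{\text{germs of functions as }h\to0\}/\mathcal P,\\
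\ell_X[\sigma(U)]_1=[\log\det U_h].
\end{gathered}
\end{equation}
The same construction on $\wt X$, where there are no boundary terms, gives a homomorphism $\ell_{\wt X}$ on $K_1(C_0(T^*\wt X))$.

The next lemma moves the problem away from the boundary; compare \cite{ANS06} and \cite{MSS06}.

\begin{lemma}\label{lem:int}
The inclusion $C_0(T^*X^\circ)\to\mathfrak C$, $a\mapsto(a,0)$, induces an isomorphism in $K$-theory.
\end{lemma}

\begin{proof}
For $(a,b)\in\mathfrak C$, the class of $b$ modulo compact operators determines $a$ over $\partial X$. By Tietze's theorem every $b\in C_0(T^*\partial X,\mathfrak T_0)$ occurs. So the sequence
\[
0\to C_0(T^*X^\circ)\to\mathfrak C\to C_0(T^*\partial X,\mathfrak T_0)\to0
\]
is exact, and the claim follows from \eqref{eq:cuntz}.
\end{proof}

\begin{lemma}\label{lem:closed}
$\ell_{\wt X}=0$.
\end{lemma}

\begin{proof}
The radial compactification of $T^*\wt X$ gives an exact sequence
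\[
K_0(C(S^*\wt X))\xrightarrow{\ \exp\ }K_1(C_0(T^*\wt X))\longrightarrow K_1(C(\wt X)),
\]
where the second map is restriction to the zero section. This map vanishes, as in \cite[Section 3]{APS76}. Indeed, let $v$ represent a class. If $n$ is odd, choose a one-form $\alpha$ without zeros. If $n$ is even, choose $\alpha$ with finitely many zeros; as $K_1(C_0(\R^n))=0$, we may assume that $v=1$ on the fibers over them. In both cases $v(x,r\alpha(x))$, $0\le r\le\infty$, is a homotopy from $v(x,0)$ to $1$.

So $K_1(C_0(T^*\wt X))$ is generated by the classes $\exp[p]_0$, where $p$ is a smooth self-adjoint projection over $S^*\wt X$. Let $C$ be a self-adjoint classical $\psi$do of order $1$ with principal symbol $(2p-1)|\xi|$. Take $\theta=-\frac\pi2$ and $\varphi=\frac\pi2$. By Lemma \ref{lem:funct}, the principal symbol of $U_h(C)$ is
\[
1+f_+(|\eta|)\,p=\exp\big(-2\pi i\,(1-F(|\eta|))\,p\big).
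\]
Here $(1-F(|\eta|))p$ is a self-adjoint extension of $p$ to the compactification, so this symbol represents $\exp[p]_0$ up to sign. Wodzicki's theorem gives $C_{0,\theta}(C)=C_{0,\varphi}(C)$. By Lemma \ref{lem:log}, $\log\det U_h(C)\in\mathcal P$.
\end{proof}

\begin{thm}\label{thm:main}
Let $B=(P+G)_T$ be the realization of a pseudodifferential boundary value problem of order $m>0$ with spectral cuts $\theta<\varphi<\theta+2\pi$. Then
\[
\res_X(\Pi_{\theta,\varphi}(B))=0\qquad\text{and}\qquad C_{0,\theta}(B)=C_{0,\varphi}(B).
\]
The second identity holds for every closed operator whose resolvent satisfies {\rm(R1)--(R4)} with some $\nu>0$.
\end{thm}

\begin{proof}
We show that $\ell_X=0$. By Lemma \ref{lem:int} and approximation, each class in $K_1(\mathfrak C)$ is represented by $(v,1)$, with an invertible $v\in1+\M_k(C_c^\infty(T^*X^\circ))$. Choose an interior family $Q_h$ with principal symbol $v-1$ whose kernel is supported in a fixed compact subset of $X^\circ\times X^\circ$. Then $\sigma(I+Q_+)=(v,1)$, and
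\[
\det\nolimits_{L_2(X)}(I+Q_{h,+})=\det\nolimits_{L_2(\wt X)}(I+Q_h).
\]
The logarithm of the right-hand side lies in $\mathcal P$ by Lemma \ref{lem:closed}. Hence $\ell_X=0$.

In particular $\log\det U_h(B)\in\mathcal P$. Since $\log h^{-1}\notin\mathcal P$, Lemma \ref{lem:log} gives $C_{0,\theta}(B)=C_{0,\varphi}(B)$. The residue vanishes by \eqref{eq:zeta}.
\end{proof}

\begin{cor}\label{cor:eta}
Let $B=(P+G)_T$ be self-adjoint, with spectral cuts $\pm\frac\pi2$. Then $\eta(B,s)=\sum_{\lambda\ne0}\operatorname{sign}(\lambda)|\lambda|^{-s}$, summed over the eigenvalues, extends meromorphically to $\operatorname{Re}s>-\eps$ and is regular at $s=0$.
\end{cor}

\begin{proof}
Let $\Lambda$ be the right half-plane, so that $\Tr\Phi(rB)=\sum_{\lambda>0}\Phi(r\lambda)$. For large $\operatorname{Re}s$,
\[
\int_0^\infty r^{s-1}\Tr\Phi(rB)\,dr=e^{s^2/4}\sum_{\lambda>0}\lambda^{-s}.
\]
By \eqref{eq:trPhi}, this extends meromorphically to $\operatorname{Re}s>-\eps$. The pole at $0$ is at most simple, and its residue is the constant term of \eqref{eq:trPhi}. Replacing $B$ by $-B$ interchanges the two cuts. Hence, using only (R1),
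\begin{equation}\label{eq:reseta}
\Res_{s=0}\eta(B,s)=\frac1{\pi i}\big(C_{0,-\pi/2}(B)-C_{0,\pi/2}(B)\big).
\end{equation}
This is zero by Theorem \ref{thm:main}.
\end{proof}

We end by showing that parameter-ellipticity of the principal symbols is not sufficient. The example uses the dependence of one-dimensional eta invariants on the boundary condition, as studied by Lesch and Wojciechowski \cite{LW96}. On $X=(\R/2\pi\Z)_y\times[0,1]_x$ let
\[
P=\begin{pmatrix}D_y&-\partial_x\\ \partial_x&-D_y\end{pmatrix}.
\]
For $0\le c<1$, let $S$ be the $\psi$do of order $-1$ on the circle with $Se^{iky}=s_ke^{iky}$, where $s_0=0$ and $s_k=c/|k|$ for $k\neq0$. Let $B_c$ be the realization of $P$, with domain in $H^1$, given by
\[
u_2=Su_1\quad\text{at }x=0,\qquad u_1=0\quad\text{at }x=1.
\]

\begin{prop}\label{prop:ex}
$B_0$ has the spectral cuts $\pm\frac\pi2$. Each $B_c$ is self-adjoint, has the same principal interior and boundary symbols as $B_0$, and satisfies {\rm(R1)}. However,
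\[
C_{0,-\pi/2}(B_c)-C_{0,\pi/2}(B_c)=-4ic,\qquad\Res_{s=0}\eta(B_c,s)=-\frac{4c}\pi.
\]
\end{prop}

\begin{proof}
At frequency $k$, the equation $Pu=\lambda u$ reads $u_1'=(k+\lambda)u_2$, $u_2'=(k-\lambda)u_1$. Put $w=(k^2-\lambda^2)^{1/2}$. For real $k$ and imaginary $\lambda$, not both zero, neither component of the solutions $e^{\pm wx}(k+\lambda,\pm w)$ vanishes. So $B_0$ is parameter-elliptic on the imaginary axis. Since $S$ has negative order, $B_c$ is elliptic with the same principal symbols, and hence closed. It is symmetric and restricts to a self-adjoint operator on each Fourier mode, so it is self-adjoint.

The eigenvalues on the $k$th mode are the zeros of
\[
\cosh w+s_k(k+\lambda)\frac{\sinh w}w,
\]
an entire function of $\lambda$ of order one. By Hadamard's factorization,
\[
\Tr(B_c-\lambda)^{-3}-\Tr(B_0-\lambda)^{-3}=-\frac12\sum_{k\ne0}\partial_\lambda^3\log\Big(1+s_k\frac{k+\lambda}w\tanh w\Big).
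\]
Let $\lambda=\pm i\mu$ with $\mu\to\infty$. Replacing $\tanh w$ by $1$ causes an exponentially small error. The function $(k+\lambda)/w$ has modulus $1$, and its $j$th derivative in $\mu$ is $O(|k|w^{-j-1})$ for $j\ge1$. So the nonlinear part of the logarithm contributes $O(\sum_{k\ge1}k^{-1}w^{-4})=O(\mu^{-4}\log\mu)$.

In the linear part the terms odd in $k$ cancel, and $\partial_\lambda(\lambda/w)=k^2w^{-3}$. We compare the remaining sum with an integral, using $\int_0^\infty kw^{-3}dk=1/\mu=\pm i/\lambda$:
\[
-c\sum_{k\ge1}\partial_\lambda^2(kw^{-3})=-c\,\partial_\lambda^2\Big(\frac{\pm i}\lambda\Big)+O(\mu^{-4})=\pm2ic\,(-\lambda)^{-3}+O(\mu^{-4}).
\]
Thus \eqref{eq:trexp} holds for $B_c$ with $N=3$, and $C_{0,\pm\pi/2}(B_c)=C_{0,\pm\pi/2}(B_0)\pm2ic$. Now apply Theorem \ref{thm:main} to $B_0$, and \eqref{eq:reseta} to $B_c$.
\end{proof}

For $c>0$ the boundary condition is not normal, because $S$ is not a bundle morphism. For $c=0$ the example shows that Theorem \ref{thm:main} reaches beyond the norm closure of Boutet de Monvel's calculus. The principal symbol $\pi_0$ of the positive spectral projection of $B_0$ satisfies $\pi_0(-\xi)=I-\pi_0(\xi)$, whereas the principal symbol of any operator in that closure takes equal values at the two conormal directions.

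\appendix
\section{Appendix}

\begin{lemma}\label{lem:app}
Let $K$ be an integral operator on $L_2(\R_+)$ with kernel $k(x,y)$, and let $0<a\le b$. With norms in $L_2(\R_+\times\R_+)$ on the right and an absolute constant $C$,
\begin{multline*}
\|K\|_1\le C\Big(1+\log\frac ba\Big)\Big(\|k\|+\|x\partial_xk\|+a\|\partial_xk\|\\
+b^{-1}\|xk\|+b^{-1}\|x^2\partial_xk\|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
For a bounded interval $I$, give $H^1(I)$ the norm $(\|u\|^2+|I|^2\|u'\|^2)^{1/2}$. The embedding $H^1(I)\to L_2(I)$ is Hilbert--Schmidt, with a norm independent of $I$. Factoring $1_IK$ through it gives
\[
\|1_IK\|_1\le C\big(\|1_I(x)k\|+|I|\,\|1_I(x)\partial_xk\|\big).
\]
We sum this over $I=[0,a]$ and $I=[2^ja,2^{j+1}a]$, $j\ge0$. The first interval contributes at most $C(\|k\|+a\|\partial_xk\|)$. At most $1+\log_2(b/a)$ intervals have $2^ja<b$, and each contributes at most $C(\|k\|+\|x\partial_xk\|)$. Each of the others contributes at most $C(2^ja)^{-1}(\|xk\|+\|x^2\partial_xk\|)$, and these factors $(2^ja)^{-1}$ sum to at most $2/b$.
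\end{proof}

\end{document}
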